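\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
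\newcommand{\calS}{\mathcal{S}}

\title{Weak Dual Pairs in Dirac--Jacobi Geometry without Sprays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schnitzer and Tortorella that weak
dual pairs define an equivalence relation on Dirac--Jacobi manifolds, and that
self-dual pairs always exist. It rests on two observations.
1) The rank condition of a weak dual pair says that a certain bundle map is
onto, and a fiber product inherits this from a single factor.
2) For the flows of constant linear combinations of generating sections, this
map is the identity along the zero section, so no spray is needed.
We also derive the normal form around transversals and the characteristic leaf
correspondence. All the proofs apply to Dirac structures as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

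Dual pairs entered Poisson geometry with Weinstein's study of the local
structure of Poisson manifolds~\cite{We}. By the work of Karasev~\cite{Ka} and
Weinstein, every Poisson manifold forms a dual pair with its opposite. Crainic
and M\u{a}rcu\c{t}~\cite{CM} built the underlying symplectic realization
globally from a Poisson spray. Frejlich and M\u{a}rcu\c{t}~\cite{FM} then
defined \emph{(weak) dual pairs} of Dirac manifolds, showed how to compose
them, and extended the spray construction to that setting. Theirs is the
simplest existence proof that we know of; see also~\cite[Section~4]{Me} and
the recent survey~\cite{Bu}.

Dirac--Jacobi structures~\cite{Wa,Vi} are to contact and Jacobi structures what
Dirac structures are to symplectic and Poisson structures. Schnitzer and
Tortorella~\cite{ST} carried the theory of~\cite{FM} over to them, extending
the full contact dual pairs of~\cite{BSTV}. Our aim is a simpler proof of the
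following main result of~\cite{ST}.

\begin{theorem*}[{\bf A}]
The existence of a weak dual pair
\[
(M_0,L_0,\calL_0)\xleftarrow{\ S\ }(M,L,\Gr\varpi)
\xrightarrow{\ T\ }(M_1,L_1,\calL_1^\opp)
\]
is an equivalence relation on Dirac--Jacobi manifolds $(M_i,L_i,\calL_i)$.
Every Dirac--Jacobi manifold has a self-dual pair. For a Jacobi manifold, this
is a full contact dual pair.
\end{theorem*}

As in~\cite{FM,ST}, the starting point is the identity
$S^!\calL_0=(T^!\calL_1)^\varpi$. It yields a bundle map
$\mu\colon\ker DS\to t^*\calL_1$, and we organize the proof around the
question of whether $\mu$ is onto. This shortens both halves of the argument.

For transitivity, \cite{ST} computes the rank of a triple intersection of
kernels on a fiber product. We only observe that the map $\mu$ of the fiber
product extends that of its second factor. The first factor does not even have
to satisfy the rank condition.

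For existence, the spray method requires one to construct a spray, pull back
the canonical form of $T^*M$ or $J^1L$, linearize the flow along the zero
section, and integrate to find $\varpi$ there. We instead embed $\calL$ in a
trivial bundle, which gives generating sections $e_1,\dots,e_k$, and we flow
along $\sum y_ie_i$ with $y$ as a constant parameter. Two one-line identities
then show that $\mu$ is the identity at $y=0$. Sprays, connections, the
canonical form and the explicit value of $\varpi$ are not used, and neither are
products of Dirac--Jacobi structures. One ingredient of~\cite{FM} remains: the
flow of a section preserves the structure up to a gauge transformation. We
prove it in Lemma~\ref{lem:flow}. The spray formula of~\cite{ST} is recovered
in Remark~\ref{rem:spray}.

For completeness we also prove the other three theorems announced
in~\cite{ST}. Here are their rough statements. The first is due to
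Schnitzer~\cite{Sc}, and in the Dirac case to Bursztyn, Lima and
Meinrenken~\cite{BLM}.

\begin{theorem*}[{\bf B}]
Near a transversal, a Dirac--Jacobi structure is isomorphic to the pull-back to
the normal bundle of the structure induced on the transversal.
\end{theorem*}

\begin{theorem*}[{\bf C}]
A weak dual pair with connected fibers identifies the characteristic leaf
spaces of its legs. The identification preserves the type of a leaf and its
transverse structure.
\end{theorem*}

\begin{theorem*}[{\bf D}]
A weak dual pair of Dirac manifolds with connected fibers identifies their
presymplectic leaf spaces and preserves transverse structures.
\end{theorem*}

\noindent
For these three we follow the strategy of~\cite{FM,ST}, but we need neither
transverse pull-backs of dual pairs nor sums of Dirac--Jacobi structures.

Several of our tools come from elsewhere. Flows with constant coefficients
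appear, in a chart, in Weinstein's local realization~\cite[Section~9]{We}. For
arbitrary generators of a singular foliation they give the bi-submersions of
Androulidakis and Skandalis~\cite{AS}. The map $\mu$ plays the role of the
realization form of Cabrera, M\u{a}rcu\c{t} and
Salazar~\cite[Section~3.2]{CMS}; for a dual pair it is inverse to a comorphism
of the kind in~\cite[Corollary~2]{FM}. Proposition~\ref{prop:criterion} recasts
\cite[Proposition~6]{FM} and~\cite[Proposition~5.2]{ST} in terms of $\mu$.
Non-degeneracy is similarly phrased as surjectivity in~\cite{Ma}. Finally,
pull-backs up to gauge transformation are used in~\cite{Vil}, and
Corollary~\ref{cor:gauge} parallels the definition of Morita equivalence for
singular foliations in~\cite{GZ}.

Section~\ref{sec:review} fixes notation and proves two standard lemmas.
Section~\ref{sec:wdp} introduces $\mu$ and treats composition.
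Section~\ref{sec:existence} finishes the proof of Theorem~A and deduces
Theorem~B. Theorem~C is proved in Section~\ref{sec:leaves}, and Theorem~D in
Appendix~\ref{sec:Dirac}.

\section{A Review of Dirac--Jacobi Structures}\label{sec:review}

Our reference for the definitions is~\cite{Vi}. Manifolds are Hausdorff and
second countable. Every vector bundle $E\to M$ is then a subbundle of some
$M\times\bbR^k$: embed its total space in $\bbR^k$ by Whitney's theorem, and
differentiate in the fiber directions along the zero section. The orthogonal
projections onto $E$ of the standard basis vectors generate the module
$\Gamma(E)$.

\subsection{Derivations and Atiyah Forms}

Let $L\to M$ be a line bundle and let $DL$ be the bundle of its derivations.
The symbol $\sigma\colon DL\to TM$ is onto, and its kernel is spanned by the
identity operator $\one$. Thus $\rank DL=\dim M+1$. \emph{Atiyah forms} are
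sections of $\wedge^\bullet(DL)^*\otimes L$, and $(DL)^*\otimes L=J^1L$. They
obey the usual Cartan calculus, with operators $\rmd_D$, $\iota_\Delta$ and
$\mathscr L_\Delta$, and $\mathscr L_\one=\id$.

By a \emph{morphism} $\Phi\colon L\to L'$ we mean a line bundle map that is
invertible on fibers. Its base map is denoted by the corresponding lower case
letter. Atiyah forms pull back along $\Phi$, compatibly with $\rmd_D$. The
induced map $D\Phi\colon DL\to DL'$ satisfies
$\sigma\circ D\Phi=\varphi_*\circ\sigma$ and $D\Phi(\one)=\one$. Hence $\sigma$
maps $\ker D\Phi$ isomorphically onto $\ker\varphi_*$, and $D\Phi$ is fiberwise
onto when $\varphi$ is a submersion.

A derivation $\Delta$ has a flow $\Phi_u$ by local automorphisms of $L$,
covering the flow $\varphi_u$ of $\sigma(\Delta)$. For an Atiyah form $\gamma$
and a derivation $\square$,
\[
\frac{\rmd}{\rmd u}\Phi_u^*\gamma=\Phi_u^*\mathscr L_\Delta\gamma,\qquad
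\frac{\rmd}{\rmd u}\Phi_u^*\square=\Phi_u^*[\Delta,\square].
\]

\subsection{Dirac--Jacobi Structures and Their Flows}

The bundle $\bbD L=DL\oplus J^1L$ carries the pairing and bracket
\[
\langle(\Delta,\alpha),(\square,\gamma)\rangle=\alpha(\square)+\gamma(\Delta),
\qquad
[\![(\Delta,\alpha),(\square,\gamma)]\!]
=([\Delta,\square],\mathscr L_\Delta\gamma-\iota_\square\rmd_D\alpha).
\]
A \emph{Dirac--Jacobi structure} is a subbundle $\calL\subset\bbD L$ that is
Lagrangian (isotropic of rank $\dim M+1$) and whose sections are closed under
the bracket. The graph $\Gr\varpi=\{(\delta,\iota_\delta\varpi)\}$ of a closed
Atiyah $2$-form is an example. Jacobi structures are the $\calL$ with
$\calL\cap DL=0$. The \emph{opposite} of $\calL$ and its \emph{gauge transform}
by a closed Atiyah $2$-form $B$ are the Dirac--Jacobi structures
\[
\calL^\opp=\{(\delta,-\alpha)\mid(\delta,\alpha)\in\calL\},\qquad
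\calL^B=\{(\delta,\alpha+\iota_\delta B)\mid(\delta,\alpha)\in\calL\}.
\]
The \emph{backward} and \emph{forward images} under a morphism
$\Phi\colon L\to L'$ are defined, at each point of $M$, by
\[
\Phi^!\calL'=\{(\delta,\Phi^*\alpha)\mid(D\Phi\,\delta,\alpha)\in\calL'\},
\qquad
\Phi_!\calL=\{(D\Phi\,\delta,\alpha)\mid(\delta,\Phi^*\alpha)\in\calL\}.
\]
Both are isotropic. The definitions give, for arbitrary morphisms,
\begin{equation}\label{eq:functorial}
(\Phi\circ\Psi)^!\calL'=\Psi^!\Phi^!\calL',\qquad
\Psi^!(\calL^B)=(\Psi^!\calL)^{\Psi^*B}.
\end{equation}

\begin{lemma}\label{lem:pullback}
If $\varphi$ is a submersion and $\calL'$ is a Dirac--Jacobi structure, then so
is $\Phi^!\calL'$.
\end{lemma}

\begin{proof}
The family $\Phi^!\calL'$ is an extension of $\varphi^*\calL'$ by $\ker D\Phi$,
so it has rank $\dim M+1$. It is spanned by the smooth sections
$(\Delta,\Phi^*\alpha)$ such that $\Delta$ is $\Phi$-related to some $\Delta'$
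with $(\Delta',\alpha)\in\Gamma(\calL')$. So it is a Lagrangian subbundle. By
naturality of the Cartan calculus, these sections are closed under the bracket.
This suffices, since $\langle[\![a,b]\!],c\rangle$ is tensorial on a Lagrangian
subbundle.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $e=(\Delta,\alpha)$ be a section of a Dirac--Jacobi structure $\calL$, and
let $\Phi_u$ be the flow of $\Delta$. On the open set where the flow exists for
$0\le u\le1$,
\[
\calL=(\Phi_1^!\calL)^{B_1},\qquad\text{where}\quad
B_u=-\rmd_D\int_0^u\Phi_r^*\alpha\,\rmd r.
\]
\end{lemma}

\begin{proof}
For $b=(\square,\gamma)\in\Gamma(\calL)$ put
$b^u=(\Phi_u^*\square,\ \Phi_u^*\gamma+\iota_{\Phi_u^*\square}B_u)$. Then
\[
\frac{\rmd}{\rmd u}b^u=\Big(\Phi_u^*[\Delta,\square],\
\Phi_u^*(\mathscr L_\Delta\gamma-\iota_\square\rmd_D\alpha)
+\iota_{\Phi_u^*[\Delta,\square]}B_u\Big)=[\![e,b]\!]^u.
\]
Choose generators $b_1,\dots,b_n$ of $\Gamma(\calL)$ and write
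$[\![e,b_i]\!]=\sum_jc_{ij}b_j$. At a fixed point $x$ we get the linear system
$\frac{\rmd}{\rmd u}b_i^u(x)=\sum_jc_{ij}(\varphi_u(x))\,b_j^u(x)$. By
uniqueness of solutions, a linear functional that kills all $b_i^u(x)$ for one
$u$ does so for every $u$. So the span of these vectors does not depend on $u$.
This span is the fiber of $(\Phi_u^!\calL)^{B_u}$ at $x$, which is $\calL_x$
for $u=0$.
\end{proof}

\section{Weak Dual Pairs and Their Composition}\label{sec:wdp}

\subsection{Definition and a Surjectivity Criterion}

Let $(M_i,L_i,\calL_i)$, $i=0,1$, be Dirac--Jacobi manifolds. A \emph{span}
$(L,\varpi,S,T)$ from $\calL_0$ to $\calL_1$ consists of a line bundle
$L\to M$, a closed Atiyah $2$-form $\varpi$ on $L$, and morphisms
$S\colon L\to L_0$ and $T\colon L\to L_1$ covering surjective submersions $s$
and $t$. Put
\[
m=\dim M,\qquad m_i=\dim M_i,\qquad K=\ker DS\cap\ker\varpi\cap\ker DT.
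\]

\begin{definition}[{\cite[Definition~4.1]{ST}}]
A span is a \emph{weak dual pair} if, at every point of $M$,
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $S_!\Gr\varpi=\calL_0$ and $T_!\Gr\varpi=\calL_1^\opp$,
\item\label{W2} $\varpi(\ker DS,\ker DT)=0$,
\item\label{W3} $\dim K=m-m_0-m_1-1$.
\end{enumerate}
It is a \emph{dual pair} if moreover $m=m_0+m_1+1$, that is, $K=0$. A
\emph{self-dual pair} is a dual pair from a Dirac--Jacobi manifold to itself.
\end{definition}

We call a span a \emph{gauge span} if
\begin{equation}\label{eq:G}\tag{G}
S^!\calL_0=(T^!\calL_1)^\varpi.
\end{equation}
The \emph{reverse} of a span is the span $(L,-\varpi,T,S)$ from $\calL_1$ to
$\calL_0$. Each of \ref{W1}, \ref{W2}, \ref{W3} and \eqref{eq:G} holds for a
span exactly when it holds for its reverse.

Suppose that \ref{W2} holds, and let $\delta\in\ker DS$. Then
$\iota_\delta\varpi$ vanishes on $\ker DT$, so it is the pull-back under $T$ of
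a unique element of $J^1L_1$. This defines a smooth vector bundle map
\[
\mu\colon\ker DS\longrightarrow t^*\bbD L_1,\qquad
\mu(\delta)=(DT\,\delta,\alpha),\quad\text{where}\quad
T^*\alpha=-\iota_\delta\varpi.
\]
It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\im\mu\subset(T_!\Gr\varpi)^\opp$, by the definition of the
forward image.
\item\label{b} Condition \ref{W3} holds if and only if $\mu$ has rank
$m_1+1=\rank\calL_1$. Indeed, $\ker\mu=K$ and $\ker DS$ has rank $m-m_0$.
\item\label{c} A gauge span satisfies \ref{W2}, and $\im\mu\subset t^*\calL_1$.
Indeed, for $\delta\in\ker DS$ we have
$(\delta,0)\in S^!\calL_0=(T^!\calL_1)^\varpi$. This says that
$-\iota_\delta\varpi=T^*\alpha$ with $(DT\,\delta,\alpha)\in\calL_1$.
\end{enumerate}

\begin{proposition}\label{prop:criterion}
A span is a weak dual pair if and only if it is a gauge span and
$\mu\colon\ker DS\to t^*\calL_1$ is onto. It is a dual pair if and only if, in
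addition, $\mu$ is injective.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:G} holds and $\mu$ is onto. Then \ref{W2} and \ref{W3}
hold by \ref{c} and \ref{b}. By \ref{a}, the isotropic space $T_!\Gr\varpi$
contains the Lagrangian space $\calL_1^\opp$, so the two are equal. The reverse
span satisfies \eqref{eq:G} and \ref{W3}, so its map $\mu$ is onto as well. The
same argument then gives the other half of \ref{W1}.

Conversely, in a weak dual pair $\im\mu=t^*\calL_1$ by \ref{W1}, \ref{a} and
\ref{b}. Take $(\delta,T^*\alpha)\in T^!\calL_1$ and choose
$\delta'\in\ker DS$ with $\mu(\delta')=(DT\,\delta,\alpha)$. Then
$\delta''=\delta-\delta'$ lies in $\ker DT$, and
$T^*\alpha+\iota_\delta\varpi=\iota_{\delta''}\varpi$. By \ref{W2} this equals
$S^*\alpha_0$ for some $\alpha_0$, and by \ref{W1}
\[
(DS\,\delta,\alpha_0)=(DS\,\delta'',\alpha_0)\in\calL_0.
\]
Hence $(T^!\calL_1)^\varpi\subset S^!\calL_0$. Both sides are Lagrangian, so
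\eqref{eq:G} holds. The last claim follows from $\ker\mu=K$.
\end{proof}

\subsection{Composition}

Let $(L',\varpi',S',T')$ be a span from $\calL_0$ to $\calL_1$, and let
$(L'',\varpi'',S'',T'')$ be a span from $\calL_1$ to $\calL_2$. Then
\[
L=\{(\lambda',\lambda'')\in L'\times L''\mid T'\lambda'=S''\lambda''\}
\]
is a line bundle over the manifold $M=M'\times_{M_1}M''$. Its projections $P'$
and $P''$ are morphisms covering surjective submersions, and $T'P'=S''P''$. The
\emph{composition} of the two spans is $(L,\varpi,S,T)$, where
\[
\varpi=P'^*\varpi'+P''^*\varpi'',\qquad S=S'P',\qquad T=T''P''.
\]

\begin{proposition}[{\bf Transitivity}]\label{prop:composition}
If the first span is a gauge span and the second is a weak dual pair, then
their composition is a weak dual pair. In particular, a composition of weak
dual pairs is a weak dual pair.
\end{proposition}

\begin{proof}
The composition is a gauge span, because \eqref{eq:functorial} gives
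\[
S^!\calL_0=\big((T'P')^!\calL_1\big)^{P'^*\varpi'}
=\big((S''P'')^!\calL_1\big)^{P'^*\varpi'}=(T^!\calL_2)^\varpi.
\]
Fix $(x',x'')\in M$ and $\delta''\in\ker D_{x''}S''$. The vector
$(0,\sigma\delta'')$ is tangent to $M$, and it is the symbol of a unique
$\delta\in\ker DP'\subset\ker DS$. Now $DP''\delta$ and $\delta''$ both lie in
$\ker DS''$ and have the same symbol, so they are equal. Therefore
$DT\,\delta=DT''\delta''$ and
$\iota_\delta\varpi=P''^*\iota_{\delta''}\varpi''$. In other words,
$\mu(\delta)=\mu''(\delta'')$. Since $\mu''$ is onto, so is $\mu$, and
Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Existence of Self-Dual Pairs and an Application}\label{sec:existence}

\subsection{Generating Sections and Proof of the Existence}

\begin{theorem}\label{thm:existence}
Let $(M,L,\calL)$ be a Dirac--Jacobi manifold, and let $p\colon\calL\to M$ be
the projection. There are a neighborhood $U$ of the zero section in $\calL$ and
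a self-dual pair
\[
(M,L,\calL)\xleftarrow{\ S\ }(U,(p^*L)|_U,\Gr\varpi)
\xrightarrow{\ T\ }(M,L,\calL^\opp)
\]
in which $S$ is the projection and $T$ is the identity over the zero section.
If $\calL$ is a Jacobi structure, then $\varpi$ is non-degenerate and $\ker DS$
is the $\varpi$-orthogonal of $\ker DT$; that is, the diagram is a full contact
dual pair.
\end{theorem}

\begin{proof}
Embed $\calL$ as a subbundle of $M\times\bbR^k$. Let
$e_i=(\Delta_i,\alpha_i)\in\Gamma(\calL)$ be the orthogonal projection of the
$i$-th basis vector, so that
\begin{equation}\label{eq:frame}
\textstyle\sum_iv_ie_i(x)=v\qquad\text{for all }v\in\calL_x\subset\bbR^k.
\end{equation}
Consider the line bundle $L\times\bbR^k\to M\times\bbR^k$ and the morphisms
$P(\lambda,y)=\lambda$ and $Z(\lambda)=(\lambda,0)$. Its sections are sections
of $L$ depending on a parameter $y$. The $\Delta_i$ act on them with $y$ fixed,
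and each $v\in\bbR^k$ gives a derivation
$\partial_v=\sum_iv_i\,\partial/\partial y_i$.

\emph{Step 1: a gauge span.}
By Lemma~\ref{lem:pullback}, $P^!\calL$ is a Dirac--Jacobi structure. It has
the section
\[
\textstyle e=\big(\sum_iy_i\Delta_i,\ \sum_iy_iP^*\alpha_i\big).
\]
The flow of its first component is $\Phi_u(\lambda,y)=(\Phi^y_u\lambda,y)$,
where $\Phi^y_u$ is the flow on $L$ of $\sum_iy_i\Delta_i$. In particular
$\Phi_u\circ Z=Z$, and the flow exists up to time $1$ near $M\times0$. There we
put
\[
T=P\circ\Phi_1,\qquad\beta_i=\int_0^1\Phi_u^*P^*\alpha_i\,\rmd u,\qquad
\varpi=-\rmd_D\sum_iy_i\beta_i.
\]
Then $T\circ Z=\id$ and $Z^*\beta_i=\alpha_i$. Since $y$ is constant along the
flow, Lemma~\ref{lem:flow} says that $P^!\calL=(T^!\calL)^\varpi$.

Restrict $P$, $T$ and $\varpi$ to a neighborhood $U$ of the zero section in the
submanifold $\calL\subset M\times\bbR^k$. Write $S$ for the restriction of $P$,
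and keep the other two names. Both $s$ and $t$ are the identity on the zero
section, so they are surjective submersions if $U$ is small.
By~\eqref{eq:functorial} we have obtained a gauge span.

\emph{Step 2: $\mu$ is the identity along the zero section.}
At $(x,0)$ we have $\ker DS=\{\partial_v\mid v\in\calL_x\}$. We claim that
\begin{equation}\label{eq:two}
\textstyle DT(\partial_v)=\sum_iv_i\Delta_i(x),\qquad
-Z^*\iota_{\partial_v}\varpi=\sum_iv_i\alpha_i(x).
\end{equation}
For the first identity, differentiate
$T(\lambda,rv)=\Phi^{rv}_1\lambda=\Phi^v_r\lambda$ at $r=0$. For the second,
the Leibniz rule gives $-\varpi=\sum_i(\rmd y_i\circ\sigma)\wedge\beta_i$ at
$y=0$; now use $y_i\circ z=0$ and $Z^*\beta_i=\alpha_i$.

The $J^1L$-component $\alpha$ of $\mu(\partial_v)$ satisfies
$\alpha=Z^*T^*\alpha=-Z^*\iota_{\partial_v}\varpi$. So \eqref{eq:two} and
\eqref{eq:frame} give $\mu(\partial_v)=v$. After shrinking $U$, the map $\mu$
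is therefore an isomorphism. By Proposition~\ref{prop:criterion} the span is a
dual pair.

\emph{Step 3: the Jacobi case.}
Assume $\calL\cap DL=0$, and let $\delta\in\ker\varpi$. By \ref{W1}, both
$(DS\,\delta,0)$ and $(DT\,\delta,0)$ lie in $\calL$, so $\delta\in K=0$. Thus
$\varpi$ is non-degenerate on a bundle of rank $2\dim M+2$. The subbundles
$\ker DS$ and $\ker DT$ are orthogonal and have half this rank, so each is the
orthogonal of the other.
\end{proof}

\begin{proof}[Proof of Theorem A]
Reversing a span gives symmetry. Proposition~\ref{prop:composition} gives
transitivity. Theorem~\ref{thm:existence} gives reflexivity and the remaining
assertions.
\end{proof}

The proof also shows that the rank condition has no effect on the equivalence
relation.

\begin{corollary}\label{cor:gauge}
Two Dirac--Jacobi manifolds fit in a weak dual pair if and only if there is a
gauge span between them.
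\end{corollary}

\begin{proof}
A weak dual pair is a gauge span. Conversely, compose a gauge span with a
self-dual pair of its second leg, and use Proposition~\ref{prop:composition}.
\end{proof}

\begin{remark}\label{rem:spray}
In~\cite[Theorem~6.7]{ST} a self-dual pair is attached to every spray. We do
not need this, but the same argument proves it. Let $P\colon p^*L\to L$ be the
projection, and let $H_r(v,\lambda)=(rv,\lambda)$. A \emph{spray} is a
derivation $\Xi$ of $p^*L$ with $DP(\Xi_v)=\pr_Dv$ and $H_r^*\Xi=r\Xi$ for
$r\neq0$. Let $\Phi_u$ be its flow, and let $\tau_v=P^*\alpha$ for
$v=(\delta,\alpha)\in\calL$. The data of~\cite{ST} are
\[
S=P,\qquad T=P\circ\Phi_1,\qquad\varpi=-\rmd_D\int_0^1\Phi_u^*\tau\,\rmd u.
\]
Take a local frame $(\Delta_i,\alpha_i)$ of $\calL$, with fiber coordinates
$y_i$. Then $\tau=\sum y_iP^*\alpha_i$ and
$\Xi=\sum y_i\Delta_i+\sum f_i\,\partial/\partial y_i$, where the $f_i$ are
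quadratic in $y$ by homogeneity. So $\Phi_u\circ Z=Z$. Since $(\Xi,\tau)$ is a
section of $P^!\calL$, Lemma~\ref{lem:flow} gives a gauge span near the zero
section. Homogeneity also gives $T\circ H_r=P\circ\Phi_r$, whose derivative at
$r=0$ is the first identity in~\eqref{eq:two}. The second one follows as
before, because $y_i\circ\varphi_u-y_i=\int_0^uf_i\circ\varphi_r\,\rmd r$
vanishes to second order at $y=0$. The rest of the proof is unchanged.
\end{remark}

\subsection{Application: the Normal Form around a Transversal}

An embedded submanifold $N\subset M$ is a \emph{transversal} for $\calL$ if
$TN+\sigma(\pr_D\calL)=TM$ along $N$. Let $I\colon L|_N\to L$ be the inclusion.
Let $q\colon\nu_N\to N$ be the normal bundle, and let
$Q\colon q^*(L|_N)\to L|_N$ be the projection.

\begin{theorem}\label{thm:normal}
Let $N$ be a transversal. There are a neighborhood $V$ of $N$ in $\nu_N$, a
morphism $\Psi\colon q^*(L|_N)|_V\to L$ that extends $I$ and covers an open
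embedding, and a closed Atiyah $2$-form $B$ on $q^*(L|_N)$, such that
$Q^!I^!\calL=(\Psi^!\calL)^B$ over $V$.
\end{theorem}

\begin{proof}
The map $\calL|_N\to\nu_N$ induced by $\sigma\circ\pr_D$ is onto. Choose a
splitting $j\colon\nu_N\to\calL|_N$, and define $J\colon q^*(L|_N)\to p^*L$ by
$J(n,\lambda)=(jn,\lambda)$. Take the self-dual pair constructed above. Over
$V=j^{-1}(U)$ put $\Psi=T\circ J$ and $B=J^*\varpi$. Since $S\circ J=I\circ Q$,
applying $J^!$ to~\eqref{eq:G} gives $Q^!I^!\calL=(\Psi^!\calL)^B$.

The morphism $\Psi$ extends $I$. By~\eqref{eq:two}, the differential of $\psi$
along $N$ is $(\xi,n)\mapsto\xi+\sigma(\pr_Djn)$, which is invertible. So
$\psi$ is an open embedding once $V$ is small. Finally, $B$ is exact.
Multiplying a primitive by a cut-off function and shrinking $V$ again, we may
assume that $B$ is defined over all of $\nu_N$.
\end{proof}

\section{The Correspondence of Characteristic Leaves}\label{sec:leaves}

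\subsection{Characteristic Leaves and Transverse Structures}

We recall the relevant notions from~\cite[Section~5]{Vi}. For a Dirac--Jacobi
structure $\calL$ put $R(\calL)=\pr_D\calL$ and $\calK(\calL)=\sigma R(\calL)$.
By isotropy, the formula $\varepsilon(\delta,\delta')=\alpha(\delta')$, where
$(\delta,\alpha)\in\calL$, defines a skew form on $R(\calL)$.

The distribution $\calK(\calL)$ is the image of the anchor of a Lie algebroid.
So its maximal connected integral manifolds, the \emph{characteristic leaves},
partition $M$, and every connected integral manifold is open in a leaf. Each
leaf $\calS$ is of one of two types.
\begin{itemize}
\item \emph{Precontact}: $\one\in R(\calL)$ along $\calS$. Then
$R(\calL)|_\calS=D(L|_\calS)$, and $\varepsilon$ is a closed Atiyah $2$-form.
\item \emph{Locally conformal presymplectic (lcps)}: $\one\notin R(\calL)$
along $\calS$. Then $R(\calL)|_\calS$ is the image of a flat connection
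$\nabla$ on $L|_\calS$, and the leaf carries the form
$\omega(\xi,\zeta)=\varepsilon(\nabla_\xi,\nabla_\zeta)$.
\end{itemize}
Gauge transformations change neither $R$ nor $\calK$. For every morphism
$\Phi$,
\begin{equation}\label{eq:range}
R(\Phi^!\calL)=(D\Phi)^{-1}R(\calL),\qquad
\calK(\Phi^!\calL)=\varphi_*^{-1}\calK(\calL).
\end{equation}
The first equality is immediate. The second follows from it, because
$\ker\sigma$ is spanned by $\one$ and $D\Phi(\one)=\one$.

A \emph{minimal transversal} at $x\in\calS$ is a submanifold $\calQ\ni x$ with
$T_xM=T_x\calS\oplus T_x\calQ$. The \emph{transverse structure} of $\calS$ is
the germ at $x$ of $I_\calQ^!\calL$, where $I_\calQ\colon L|_\calQ\to L$ is the
inclusion. It is taken up to line bundle isomorphisms and gauge
transformations.

It does not depend on $x$ or $\calQ$. Indeed, near $x$ the submanifold $\calQ$
is a transversal, so by Theorem~\ref{thm:normal} we may replace $\calL$ by
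$Q^!I_\calQ^!\calL$. By~\eqref{eq:range}, the fiber $q^{-1}(x)$ is then an
integral manifold. The map $q$ sends the germ of any minimal transversal at a
point of this fiber diffeomorphically onto the germ of $\calQ$ at $x$, and
by~\eqref{eq:functorial} it matches the induced structures. So the isomorphism
class is locally constant on $\calS$, and hence constant.

\subsection{The Correspondence Theorem}

The next statement combines~\cite[Theorems~7.9, 7.11 and~7.12]{ST}.

\begin{theorem}\label{thm:leaves}
Let $(L,\varpi,S,T)$ be a weak dual pair from $\calL_0$ to $\calL_1$, or just a
gauge span. Suppose that $s$ and $t$ have connected fibers.
\begin{enumerate}[label=\arabic*)]
\item The relation $s^{-1}\calS_0=t^{-1}\calS_1$ is a homeomorphism between the
leaf spaces of $\calL_0$ and $\calL_1$. Corresponding leaves have the same
type.
\item Let $\calS=s^{-1}\calS_0=t^{-1}\calS_1$. If the $\calS_i$ are precontact,
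with Atiyah forms $\varpi_i$, then on $\calS$
\[
\varpi=S^*\varpi_0-T^*\varpi_1.
\]
If they are lcps, with structures $(\nabla^i,\omega_i)$, then $\nabla^0$ and
$\nabla^1$ pull back to the same connection $\nabla$ on $L|_\calS$, and on
$\calS$
\[
\rmd_\nabla\vartheta=S^*\omega_0-T^*\omega_1,\qquad\text{where}\quad
\vartheta\circ\sigma=\iota_\one\varpi.
\]
\item Corresponding leaves have isomorphic transverse structures.
\end{enumerate}
\end{theorem}

\begin{proof}
1) By \eqref{eq:G}, the structures $S^!\calL_0$ and $T^!\calL_1$ have the same
$R$ and the same $\calK$, and hence the same leaves. Let $\calS_0$ be a leaf of
$\calL_0$. By~\eqref{eq:range}, $s^{-1}\calS_0$ is an integral manifold of
$\calK$. It is connected, since it submerses onto $\calS_0$ with connected
fibers. So it is open in a leaf of $\calK$. These preimages partition $M$ and
leaves are connected, so the preimages are exactly the leaves of $\calK$. The
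same holds for $t$. As $s$ and $t$ are open surjections, both leaf spaces are
homeomorphic to that of $\calK$. The types agree because, by~\eqref{eq:range},
\[
\one\in R(\calL_0)_{s(x)}\iff\one\in R_x\iff\one\in R(\calL_1)_{t(x)}.
\]

2) Let $\delta\in R$. By \eqref{eq:G} we can write
$S^*\alpha_0=T^*\alpha_1+\iota_\delta\varpi$, with
$(DS\,\delta,\alpha_0)\in\calL_0$ and $(DT\,\delta,\alpha_1)\in\calL_1$.
Evaluating on a second element of $R$ gives
\begin{equation}\label{eq:eps}
\varpi=S^*\varepsilon_0-T^*\varepsilon_1\qquad\text{on }R.
\end{equation}
In the precontact case $R|_\calS=D(L|_\calS)$, and this is the claim. In the
lcps case $R|_\calS$ is the image of a connection $\nabla$.
By~\eqref{eq:range}, $DS\circ\nabla=\nabla^0\circ s_*$ and
$DT\circ\nabla=\nabla^1\circ t_*$. Since
$\varpi=\mathscr L_\one\varpi=\rmd_D(\vartheta\circ\sigma)$, for vector fields
$\xi,\zeta$ on $\calS$ we have
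\[
\varpi(\nabla_\xi,\nabla_\zeta)=\nabla_\xi\vartheta(\zeta)
-\nabla_\zeta\vartheta(\xi)-\vartheta([\xi,\zeta])
=\rmd_\nabla\vartheta(\xi,\zeta).
\]
The claim again follows from~\eqref{eq:eps}.

3) Let $\calQ$ be a minimal transversal to $\calS$ at a point $x$.
By~\eqref{eq:range}, $s_*$ and $t_*$ induce isomorphisms from the normal space
of $\calS$ at $x$ to the normal spaces of $\calS_0$ and $\calS_1$. So, after
shrinking $\calQ$, the maps $s$ and $t$ send it diffeomorphically onto minimal
transversals $\calQ_0$ and $\calQ_1$. Then $S$ and $T$ restrict to isomorphisms
$S_\calQ\colon L|_\calQ\to L_0|_{\calQ_0}$ and
$T_\calQ\colon L|_\calQ\to L_1|_{\calQ_1}$. Applying $I_\calQ^!$
to~\eqref{eq:G} gives
\[
S_\calQ^!\big(I_{\calQ_0}^!\calL_0\big)
=\Big(T_\calQ^!\big(I_{\calQ_1}^!\calL_1\big)\Big)^{I_\calQ^*\varpi},
\]
which is the required isomorphism.
\end{proof}

\appendix

\section{The Case of Dirac Structures}\label{sec:Dirac}

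Replace $DL$, $J^1L$ and $\rmd_D$ by $TM$, $T^*M$ and $\rmd$, and replace
morphisms by smooth maps. Lagrangian subbundles now have rank $\dim M$, and
\ref{W3} becomes $\dim K=m-m_0-m_1$. This gives the weak dual pairs
of~\cite{FM}. Sections~\ref{sec:review}--\ref{sec:existence} use only the
Cartan calculus, flows, and the isomorphism $\ker D\Phi\cong\ker\varphi_*$,
which is now the identity. With the ranks adjusted, they prove Theorems~A and~B
for Dirac manifolds. For a Poisson manifold, Theorem~\ref{thm:existence} gives
a symplectic dual pair. The precise form of Theorem~D is as follows.

\begin{theorem}
Let $(M_0,\calL_0)\xleftarrow{s}(M,\Gr\omega)\xrightarrow{t}(M_1,\calL_1^\opp)$
be a weak dual pair of Dirac manifolds with connected fibers. The relation
$s^{-1}\calS_0=t^{-1}\calS_1$ is a homeomorphism between the spaces of
presymplectic leaves $(\calS_i,\omega_i)$. On the common preimage of
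corresponding leaves, $\omega=s^*\omega_0-t^*\omega_1$. Corresponding leaves
have the same transverse Dirac structure, up to a diffeomorphism and a gauge
transformation.
\end{theorem}

\begin{proof}
Repeat Section~\ref{sec:leaves} with $\sigma=\id$, so that $R=\calK$. There is
now only one type of leaf. Its presymplectic form is $\varepsilon$, so the
identity between the forms is~\eqref{eq:eps}.
\end{proof}

\end{document}
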